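# Hydrostatics for all parameters, and stationary fluctuations, for the boundary-driven generalized contact process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mourragui, Saada and Velasco proved the hydrostatic limit for the sterile-insect contact process with stirring and slow reservoirs, under smallness conditions on the birth rates. We prove it for all parameters, dimensions and boundary regimes, with exponentially small error probability. Under Neumann conditions there are two stationary profiles above an explicit threshold. We show that the reservoirs select the surviving one, even when they are as weak as $e^{-cN^d}$. Away from the critical Neumann case we also obtain the sharp rate of convergence, Gaussian deviation bounds that are uniform in time, and, for $d\le3$, a central limit theorem for the stationary state.

## 1. Model and results

### 1.1 The model

Fix $d\ge1$, $D,r,\lambda_1,\lambda_2>0$ and $\theta_\pm\ge0$. Let $\Lambda=\{-N,\dots,N\}\times(\mathbb Z/N\mathbb Z)^{d-1}$ and $V=|\Lambda|$. Its faces are $\Gamma_N^\pm=\{x_1=\pm N\}$, with union $\Gamma_N$. Let $B=(-1,1)\times\mathbb T^{d-1}$, with faces $\Gamma^\pm$. Functions on $\bar B$ are read on $\Lambda$ through $x\mapsto x/N$.

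A site is in state $0$ (empty), $1$ (wild insects), $2$ (sterile insects) or $3$ (both). We call it *wild* in states $1$ and $3$. Let $\mathcal P\subset\mathbb R^4$ be the set of probability vectors on the four states, and let $\eta(x)\in\mathcal P$ be the indicator vector of the state at $x$. Let $q(\beta)$ be the rate matrix whose nonzero off-diagonal entries are
$$q_{01}=q_{23}=\beta,\qquad q_{02}=q_{13}=r,\qquad q_{10}=q_{20}=q_{31}=q_{32}=1 .$$
Put
$$\beta(\rho)=2d(\lambda_1\rho_1+\lambda_2\rho_3),\qquad \beta_N(\rho)(x)=\sum_{y\sim x}(\lambda_1\rho_1+\lambda_2\rho_3)(y),$$
and $F(\rho)=\rho\,q(\beta(\rho))$, $F_N(\rho)=\rho\,q(\beta_N(\rho))$.

Fix a $C^2$ function $b:\Gamma^-\cup\Gamma^+\to\mathcal P$ with positive components. Set $\alpha_N^\pm=N^{1-\theta_\pm}$. Let $\kappa=N\alpha_N^\pm$ on $\Gamma_N^\pm$, and $\kappa=0$ elsewhere. The process of [MSV] has generator $L=L^0+L^{\rm re}$, where:

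- under $L^0$, the states at the ends of each edge are exchanged at rate $DN^2$, and the state at $x$ is resampled from $b(x)$ at rate $\kappa(x)$;
- under $L^{\rm re}$, site $x$ jumps from $i$ to $j$ at rate $q_{ij}(\beta_N(\eta)(x))$.

The chain is irreducible. Let $\mu_N$ be its invariant law.

Write $A^0f(x)=DN^2\sum_{y\sim x}(f(y)-f(x))$ and $A=A^0-\kappa$. Then $L\eta=A\eta+\kappa b+F_N(\eta)$. Let $\Phi_t$ be the flow on $\mathcal P^\Lambda$ of the lattice equation
$$\partial_t\rho=A\rho+\kappa b+F_N(\rho).\tag{1}$$

A *stationary profile* is a $\mathcal P$-valued weak solution of $D\Delta\rho+F(\rho)=0$ in $B$ which satisfies, on $\Gamma^\pm$,
$$\rho=b\ \ (\theta_\pm<1),\qquad D\partial_\nu\rho=b-\rho\ \ (\theta_\pm=1),\qquad \partial_\nu\rho=0\ \ (\theta_\pm>1).\tag{2}$$
Here $\nu$ is the outer normal. These are the Dirichlet, Robin and Neumann conditions. By elliptic regularity, a stationary profile lies in every $W^{2,p}$, $p<\infty$, and it is smooth on $\bar B$ if $b$ is smooth.

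### 1.2 Previous results

The reaction dynamics is due to Kuoch [K]. The hydrodynamic limit was proved in [KMS] for $\theta_\pm=0$ and in [MSV] for all $\theta_\pm$.

To my knowledge, the best hydrostatic result is [MSV, Theorem 2]. It gives uniqueness of the stationary profile and convergence in mean, without a rate, in the Dirichlet–Robin and Neumann–Robin regimes. It assumes $\lambda_2<\lambda_1$ and
$$D\ge1,\qquad r+1>2d(\lambda_1-\lambda_2),\qquad 2d\lambda_2<1.\tag{$H_1$}$$
Other regimes are stated there under similar conditions $(H_2)$ and $(H_3)$. Uniqueness and hydrostatics for the remaining parameters are left open.

Related results concern one-species models on the torus with strictly positive flip rates. In dimension one, [LT] proves concentration on the *set* of stationary profiles, and [FLT] proves static large deviations. A stationary central limit theorem for $d\le3$ is proved in [GJMM], using the entropy method of [JM]. Critical stationary fluctuations in $d=1$ are obtained in [CLT]. Both [GJMM] and [CLT] require a smallness condition.

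### 1.3 New results

Define
$$R=\frac{2d(\lambda_1+r\lambda_2)}{1+r},\qquad \rho^{[v]}=\frac{1}{1+r}\big(1-v,\ v,\ r(1-v),\ rv\big).$$
Case (B) is $\min\theta_\pm\le1$. If both exponents exceed $1$, we speak of case (N$_<$), (N$_=$) or (N$_>$) according as $R<1$, $R=1$ or $R>1$.

**Theorem 1 (hydrostatics for all parameters).**

- In case (B) there is exactly one stationary profile $\bar\rho$.
- In cases (N$_<$) and (N$_=$) the only one is $\bar\rho=\rho^{[0]}$.
- In case (N$_>$) there are exactly two, namely $\rho^{[0]}$ and $\bar\rho=\rho^{[1-1/R]}$.

In every case, for each continuous $G:\bar B\to\mathbb R^4$ and each $\delta>0$ there is $c>0$ such that, for large $N$,
$$\mu_N\Big(\Big|N^{-d}\sum_xG(x/N)\cdot\eta(x)-\int_BG\cdot\bar\rho\Big|>\delta\Big)\le e^{-cN^d}.\tag{3}$$

For example, $d=D=r=\lambda_1=1$, $\lambda_2=1/4$ satisfies $(H_1)$ and $(H_3)$ but has $R=5/4$. So in the Neumann–Neumann regime of [MSV, Remark 2], those conditions do not give uniqueness, and a selection argument is needed.

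Write $\langle f\rangle=V^{-1}\sum_xf(x)$ and $\langle f,g\rangle=\langle f\cdot g\rangle$. Put
$$a_N=\int_0^1(1+N\sqrt t)^{-d/2}dt,\qquad \varepsilon_N=N^{-1}+\sum_{\pm:\ \theta_\pm\ne1}N^{-|\theta_\pm-1|}.$$
The order of $a_N$ is $N^{-d/2}$ for $d\le3$, $N^{-2}\log N$ for $d=4$, and $N^{-2}$ for $d\ge5$. In case (N$_>$) let $\mathcal G_\delta=\{\rho\in\mathcal P^\Lambda:\langle\rho_1+\rho_3\rangle\ge\delta\}$. In the other cases let $\mathcal G_\delta=\mathcal P^\Lambda$.

**Theorem 2 (rates, uniformly in time).** Exclude case (N$_=$) and fix $\delta\in(0,1)$. There are $c,C>0$ such that the following holds for large $N$. Equation (1) has a unique equilibrium $\bar\rho^N$. For all $G:\Lambda\to\mathbb R^4$ with $|G|\le1$ and all $u\ge0$,
$$\sup_{\eta\in\mathcal G_\delta}\ \sup_{t\ge0}\ \mathbb P_\eta\big(|\langle\eta_t-\Phi_t\eta,G\rangle|>Ca_N+u\big)\le Ce^{-cN^du^2},$$
$$\mu_N\big(|\langle\eta-\bar\rho^N,G\rangle|>Ca_N+u\big)\le Ce^{-cN^du^2}.$$
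Moreover $\|\bar\rho^N-\bar\rho\|_\infty\to0$, and this norm is at most $C\varepsilon_N$ if $b$ is smooth.

**Theorem 3 (how weak the reservoirs may be).** Let $R>1$. There are $c_*,C_*>0$ with the following property. Replace $\alpha_N^\pm$ by arbitrary positive sequences tending to $0$, and put $\alpha_N=\max\alpha_N^\pm$.

- If $\alpha_N\ge e^{-c_*N^d}$, then (3) holds with $\bar\rho=\rho^{[1-1/R]}$.
- If $\alpha_N\le e^{-C_*N^d}$, then $\mu_N(\text{no site is wild})\to1$.

**Theorem 4 (stationary fluctuations).** Exclude case (N$_=$). Let $d\le3$, let $b$ be smooth, and let $G\in C_c^\infty(B;\mathbb R^4)$. Under $\mu_N$,
$$N^{-d/2}\sum_xG(x/N)\cdot\big(\eta(x)-\bar\rho^N(x)\big)$$
converges in law to a centred Gaussian with finite variance $\int_0^\infty\Sigma(G_t)\,dt$. Here $G_t$ solves $\partial_tG_t=D\Delta G_t+F'(\bar\rho)^{\top}G_t$, $G_0=G$, with conditions (2) for $b=0$, and
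$$\Sigma(H)=\sum_{i,j}\Big\{\int_B\Big[D\bar\rho_i\bar\rho_j|\nabla (H_i-H_j)|^2+\bar\rho_i\,q_{ij}(\beta(\bar\rho))(H_i-H_j)^2\Big]+\sum_{\pm:\ \theta_\pm=1}\int_{\Gamma^\pm}\bar\rho_ib_j(H_i-H_j)^2\Big\}.$$

**Sharpness of $\varepsilon_N$.** Take $b$ constant and $\theta_\pm=\theta\in[0,2]$. Put $w_*=r/(1+r)$ and $\omega=\sqrt{(1+r)/D}$. The mean of $\eta_2+\eta_3$ under $\mu_N$ solves a closed linear equation. Its solution is $w_*+(b_2+b_3-w_*)K_N\cosh(\omega_Nx_1/N)$, where $\omega_N=\omega+O(N^{-2})$ and
$$K_N^{-1}=\cosh\omega_N+N^{\theta-1}\Big(D\omega\sinh\omega+\tfrac{1+r}{2N}\cosh\omega+O(N^{-2})\Big).$$
So the error has exact order $\varepsilon_N$ whenever $b_2+b_3\ne w_*$.

**Method.** The main tool is a sub-Gaussian bound valid from every initial configuration (Proposition 6). It combines the branching dual of [DFL, DN] with the idea of bounding heat-kernel gradients by entropy increments, as in [BDKY]. The stability argument in Section 4 is a form of Krasnosel'skii's concavity method [Kr]. Deriving hydrostatics from global stability follows [FLM]. No result of [MSV] is used.

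## 2. Preliminaries

Throughout, $N$ is large. Constants $c,C$ may depend on a fixed time horizon $T$, but not on $N$ or on the initial configuration. The norms $\|\cdot\|_p$ refer to the average $\langle\cdot\rangle$, while $|\cdot|_2$ is the unnormalized $\ell^2$ norm.

**Heat kernels.** Let $p_t=e^{tA^0}$ and $S_t=e^{tA}\le p_t$. Put $\gamma(t)=(1+N\sqrt{t\wedge1})^{-d}$. The local limit theorem and reflection give the standard bounds
$$p_t(x,y)\le C\gamma(t)\quad(t\ge0),\qquad p_t(x,y)\ge c/V\quad(t\ge1).\tag{4}$$
Note that $\int_0^T\sqrt\gamma\le Ca_N$ and $V\gamma(t)\le C(t\wedge1)^{-d/2}$.

We use Liggett's inequality [L, Proposition VIII.1.7]: stirring particles started at distinct sites $y_1,\dots,y_k$ satisfy
$$\mathbb P(X^1_t,\dots,X^k_t\in U)\le\prod_jp_t(y_j,U)\qquad(U\subset\Lambda).\tag{5}$$

Let $A_2$ be the generator of two labelled stirring particles, killed at rate $\kappa(x)+\kappa(y)$. It is a symmetric matrix on pairs $x\ne y$. Put $\pi_t=e^{tA_2}1_{\{x\sim y\}}$. Summing (5) over all edges $U$ gives the first of the bounds
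$$\pi_t\le C\gamma(t),\qquad\sum_{x\neq y}\pi_t(x,y)\le2dV,\tag{6}$$
and symmetry gives the second.

**A barrier.** Let $\psi(x)=(x_1/N)^2$. Then $A^0\psi=2D$ off $\Gamma_N$, and $A^0\psi=-D(2N-1)$ on $\Gamma_N$. Applying $1-A$ to $\psi+2D+1$ yields
$$(1-A)^{-1}\big(1+\kappa+N1_{\Gamma_N}\big)\le C.\tag{7}$$
This holds for any $\kappa\ge0$, including $\kappa=0$.

**Comparison.** Let $c_0=2+r+2d\max\lambda_i$, which bounds the total reaction rate at a site. Let $\mathrm{Adj}$ be the adjacency matrix. Choose $C_1\ge c_0$ such that $|F_N(\rho)-F_N(\rho')|\le C_1(1+\mathrm{Adj})|\rho-\rho'|$ on $\mathcal P^\Lambda$, and put
$$\tilde S_t=e^{t(A+C_1(1+\mathrm{Adj}))}.$$
Its generator is entrywise at most $(1+C_1/(DN^2))A^0+C$. Hence for $t\le T$ the matrix $\tilde S_t$ is symmetric and nonnegative, has bounded row sums, and has entries at most $C\gamma(t)$.

If $m_t\in\mathcal P^\Lambda$ solves (1) with an additive error $\mathcal E_t$, iterating Duhamel's formula gives
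$$|m_t-\Phi_t\rho|\le\tilde S_t|m_0-\rho|+\int_0^t\tilde S_{t-s}|\mathcal E_s|\,ds.\tag{8}$$

## 3. Finite-time estimates

The constants in this section do not depend on $\kappa$. Write $P_t=e^{tL}$, $P^0_t=e^{tL^0}$ and $m_t=\mathbb E_\eta\eta_t$. For an edge $e$, let $\nabla_e$ denote the increment under the exchange across $e$.

For a set $U$ of $k\ge1$ sites and $u>0$, let $\delta_e(U,u)=\sup_\phi\|\nabla_eP_u^0\phi\|_\infty$. The supremum is over functions $|\phi|\le1$ depending only on the states in $U$. Put
$$W_e(U,u)=\sum_{y\in U}p_u(y,e),\qquad I(U,u)=N^2\sum_e\frac{\delta_e(U,u)^2}{W_e(U,u)}.$$

**Lemma 5.** $\int_0^T\sqrt u\,I(U,u)\,du\le Ck^2$.

*Proof.* Start $k$ labelled stirring particles on $U$. Each carries a flag in $\{*,0,1,2,3\}$, initially $*$. At site $x$, a flag $*$ turns into $i$ at rate $\kappa(x)b_i(x)$. It then never changes, and the particle keeps moving. Let $\nu_u$ be the joint law of positions and flags.

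Tracing the dynamics $L^0$ backwards shows that $P^0_u\phi(\eta)$ is the $\nu_u$-average of $\phi$. In this average, a particle flagged $*$ reads $\eta$ at its position, and any other particle reads its flag. Hence $\delta_e\le\sum|\nabla_e\nu_u|$.

We regularize the flags. Let $\Pi$ be uniform averaging over the five flag values, let $a=1/(2k)$, and let $K=((1-a)\mathrm{Id}+a\Pi)^{\otimes k}$. The inverse of one factor is $(\mathrm{Id}-a\Pi)/(1-a)$. So $K^{-1}$ has $\ell^1$ operator norm at most $((1+a)/(1-a))^k\le e^2$.

Put $\tilde\nu_u=K\nu_u$, which is positive. We use Cauchy–Schwarz and the inequality $(s-t)^2\le\frac{s+t}2(s-t)\log\frac st$. Only states with a particle on $e$ contribute, and their total mass is at most $W_e$. Therefore
$$\delta_e^2\le e^4\,W_e\sum\nabla_e\tilde\nu_u\,\nabla_e\log\tilde\nu_u.\tag{9}$$

Let $h(u)=\sum\tilde\nu_u\log((5V)^k\tilde\nu_u)$. There are at most $(5V)^k$ states, and $\tilde\nu_u\le(Ck\gamma(u))^k$ by (4) and (5). Thus
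$$0\le h(u)\le k\log\big(Ck(u\wedge1)^{-d/2}\big).$$
Let $\mathcal B$ be the generator of the flag changes. Since $K$ is symmetric and commutes with the stirring,
$$h'(u)=-\frac{DN^2}2\sum_e\sum\nabla_e\tilde\nu_u\nabla_e\log\tilde\nu_u+\sum\nu_u\,\mathcal B(K\log\tilde\nu_u).$$

The entries of each factor of $K$ lie in $[a/5,1]$. So changing one flag changes $\log\tilde\nu_u$ by at most $\log(10k)$. The same is true of $K\log\tilde\nu_u$, because $K$ is a product kernel. The last sum is therefore at most $j(u)\log(10k)$, where $j(u)$ is the mean rate of flag changes. Each flag changes at most once, so $\int_0^\infty j\le k$.

By (9), $I\le C(-h'+j\log(10k))$. Finally, integration by parts gives $\int_0^T\sqrt u\,(-h')\le\frac12\int_0^Tu^{-1/2}h\le Ck^2$. ∎

**Proposition 6.** For all $\eta$, all $t\le T$ and all $G:\Lambda\to\mathbb R^4$,
$$\mathbb E_\eta\exp\Big\{\sum_xG(x)\cdot(\eta_t(x)-m_t(x))\Big\}\le e^{C|G|_2^2}.$$

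*Proof.* Let $f=\sum_xG(x)\cdot\eta(x)$ and $g=|G|$.

*Ancestors.* Construct the reactions from Poisson marks of rate $c_0$ at each site. At a mark, the new state is a random function of the states of the site and its neighbours.

Trace the ancestors of $x$ backwards for time $s$. They follow the stirring, an ancestor is removed at a reservoir mark, and its neighbours are added at a reaction mark. Call the resulting set $U_{x,s}$. Then
$$P_sf=\sum_xg(x)\,\mathbb E\Psi_{x,s},$$
where the random function $\Psi_{x,s}$ is bounded by $1$ and depends only on the states in $U_{x,s}$.

The size of the ancestor set increases by at most $2d$, at rate at most $c_0$ per ancestor. So $\mathbb E|U_{x,s}|^4\le C$ for $s\le T$. The function $n_s(y)=\mathbb P(y\in U_{x,s})$ satisfies $\partial_sn\le(A+c_0\mathrm{Adj})n$, and hence $\mathbb P(y\in U_{x,s})\le\tilde S_s(x,y)$.

*Single-site jumps.* Changing the state at $y$ changes $P_sf$ by at most $2g_s(y)$, where $g_s=\tilde S_sg$. Since $\frac d{ds}|g_s|_2^2\le-2\sum\kappa g_s^2+C|g_s|_2^2$, we have
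$$\int_0^T\sum_y(c_0+\kappa(y))g_s(y)^2ds\le C|g|_2^2.\tag{10}$$

*Exchanges.* We claim that
$$\int_0^TN^2\sum_e\|\nabla_eP_tf\|_\infty^2\,dt\le C|g|_2^2.\tag{11}$$
Write $P_tf=P_t^0f+\int_0^tP_u^0L^{\rm re}P_{t-u}f\,du$. The first term is $\sum S_tG\cdot\eta$ plus a constant. It satisfies (11), because $\int_0^\infty DN^2\sum_e|\nabla_eS_tG|^2dt\le|G|_2^2/2$.

For the second term, let $U^+$ denote $U$ together with its neighbours. The function $L^{\rm re}\Psi_{x,s}$ depends only on $U_{x,s}^+$ and is bounded by $2c_0|U_{x,s}|$. Empty ancestor sets contribute nothing. Also $\sum_x\mathbb EW_e(U^+_{x,s},u)\le C$, since $\tilde S_s$ and $p_u$ have bounded column sums. Cauchy–Schwarz with the weights $W_e$ now gives
$$N^2\sum_e\|\nabla_eP^0_uL^{\rm re}P_sf\|_\infty^2\le C\sum_xg(x)^2\,\mathbb E\big[|U_{x,s}|^2I(U_{x,s}^+,u)\big].$$
Use $(\int_0^t\varphi)^2\le2\sqrt T\int_0^t\sqrt u\,\varphi(u)^2du$, integrate over $t$, and put $s=t-u$. By Lemma 5, the contribution to (11) is at most $C\sum_xg(x)^2\int_0^T\mathbb E|U_{x,s}|^4ds$. This proves (11).

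*Conclusion.* Suppose first that $g\le1$. Then all jumps $\Delta$ of $P_{t-s}f$ are bounded by a constant. The logarithmic derivative of $s\mapsto\mathbb E_\eta\exp\{P_{t-s}f(\eta_s)\}$ is at most
$$\sup_\eta\sum_{\rm jumps}\text{rate}\cdot(e^\Delta-1-\Delta)\le C\sup_\eta\sum_{\rm jumps}\text{rate}\cdot\Delta^2.$$
Integrating and using (10) and (11) proves the proposition in this case. In general, the sites with $g>1$ contribute at most $2|g|_2^2$ to the exponent, deterministically. ∎

We next record an identity. Suppose that $m$ is deterministic and $\partial_tm=Am+\kappa b+F_t$. Put $\bar\eta=\eta-m$ and $\bar F=F_N(\eta)-F_t$. For $x\ne y$, with $\nabla f=f(y)-f(x)$,
$$\begin{aligned}(\partial_t+L)\big(\bar\eta_i(x)\bar\eta_j(y)\big)={}&A_2(\bar\eta_i\otimes\bar\eta_j)(x,y)+DN^21_{x\sim y}\big(\nabla\bar\eta_i\nabla\bar\eta_j-\nabla\eta_i\nabla\eta_j\big)\\&+\bar F_i(x)\bar\eta_j(y)+\bar\eta_i(x)\bar F_j(y).\end{aligned}\tag{12}$$
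Indeed, only the exchange of $x$ and $y$ changes both factors, and $Af\otimes g+f\otimes Ag=A_2(f\otimes g)+DN^21_{x\sim y}\nabla f\nabla g$.

We also need an energy bound. Extend $b$ to a Lipschitz function on $\bar B$, and put $\mathcal H(m)=\langle m,-A^0m\rangle+\langle\kappa|m-b|^2\rangle$. If $m$ and $F_t$ are bounded, then
$$\tfrac d{dt}\|m-b\|_2^2\le-\mathcal H(m)+C,\qquad\tfrac d{dt}\mathcal H(m)=-2\langle\dot m-F_t,\dot m\rangle\le C.$$
It follows that
$$\int_0^T\mathcal H(m_t)\,dt\le C,\qquad\mathcal H(m_t)\le C/t\quad(0<t\le T).\tag{13}$$

**Proposition 7.** For all $\eta$ and $t\le T$ we have $\|m_t-\Phi_t\eta\|_1\le Ca_N$. If $d\le3$ and $T\ge1$, then also $\|m_T-\Phi_T\eta\|_2\le Ca_N$.

*Proof.* The mean $m_t$ solves (1) with an error at $x$ that is a bounded linear combination of the covariances $C_t(x,y)=\mathrm{Cov}(\eta_{t,i}(x),\eta_{t,j}(y))$, $y\sim x$. Taking expectations in (12) gives
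$$\partial_tC_t=A_2C_t-DN^21_{x\sim y}\nabla m_i\nabla m_j+\Theta_t,\qquad C_0=0,$$
where $\Theta_t$ is the mean of the last line of (12).

By Proposition 6, $|\sum_yg(y)\mathbb E[\bar F_i(x)\bar\eta_j(y)]|\le C|g|_2$ for every $x$ and $g$. So each row of this covariance matrix has bounded $\ell^2$ norm, and $|\Theta_t|_2^2\le CV$.

Write $C_t=C_t'+C_t''$ according to the two source terms. Duhamel's formula, the symmetry of $A_2$, Jensen's inequality and (6) give
$$V^{-1}\sum_{x\sim y}|C'_t|\le C\int_0^t\gamma(t-s)\mathcal H(m_s)\,ds,\qquad\Big(V^{-1}\sum_{x\sim y}|C''_t|^2\Big)^{1/2}\le C\int_0^t\sqrt{\gamma(t-s)}\,ds\le Ca_N.$$
By (13), the first quantity has time integral at most $Ca_N$. The first claim now follows from (8).

For $t\in[T/2,T]$ the first quantity is itself at most $Ca_N$: split the integral at $s=T/4$ and use both parts of (13). Moreover
$$\|\tilde S_u\|_{1\to2}\le C\sqrt{V\gamma(u)}\le C(u\wedge1)^{-d/4},$$
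which is integrable for $d\le3$ and bounded for $u\ge T/2$. So (8) also gives the second claim. ∎

By Propositions 6 and 7, for fixed $T$ and $\delta>0$ there is $c>0$ such that
$$\mathbb P_\eta\big(|\langle\eta_t-\Phi_t\eta,G\rangle|>\delta\big)\le e^{-cV}\qquad\text{for all }\eta,\ t\le T,\ |G|\le1.\tag{14}$$

## 4. The deterministic equations

In the three Neumann cases, this section uses only that $\alpha_N^\pm>0$ and $\alpha_N=\max\alpha_N^\pm\to0$.

Put $w=\rho_2+\rho_3$, $z=(\rho_1,\rho_3)$ and $n=(1-w,w)$. Then $n-z=(\rho_0,\rho_2)\ge0$. With the same notation for $b$, equation (1) becomes
$$\partial_tw=Aw+\kappa b_w+r-(1+r)w,$$
$$\partial_tz=Az+\kappa b_z+\beta_N(z)(n-z)+Qz,\qquad Q=\begin{pmatrix}-r-1&1\\r&-2\end{pmatrix}.\tag{15}$$
The vector $n_*=(1,r)/(1+r)$ satisfies $Qn_*=-n_*$ and $\beta(n_*)=R$. Hence $F(\rho^{[v]})=0$ for $v=0$ and for $v=1-1/R$. In the Neumann cases, (7) gives
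$$\|n_t-n_*\|_\infty\le C(e^{-t}+\alpha_N).\tag{16}$$

**Lemma 8.** (i) In cases (B) and (N$_>$) there are $c_1>0$ and $N_0$, and for each $\delta>0$ a time $t_\delta\ge2$, with the following property. If $N\ge N_0$, $\rho\in\mathcal G_\delta$ and $t\ge t_\delta$, then both components of $z$ in $\Phi_t\rho$ are at least $c_1$ at every site.

(ii) In case (N$_=$), $\lim_{t\to\infty}\limsup_N\sup_\rho\|\Phi_t\rho-\rho^{[0]}\|_\infty=0$.

*Proof.* Let $v=\rho_1+\rho_3$ at time $0$. Drop the birth term in (15). The matrix $e^{tQ}$ has positive entries for $t>0$, and $\int_0^tS_u\kappa\,du=1-S_t1$. So, componentwise,
$$z_t\ge c(t)\big(1-S_t(1-v)\big)\ge c(t)\max\{1-S_t1,\ p_tv\},\qquad c(t)>0.\tag{17}$$

In case (B), $\kappa\ge N$ on one face. Cauchy–Schwarz along lines in the first coordinate direction gives $\langle f,-Af\rangle\ge c\|f\|_2^2$. Thus $\langle S_11\rangle\le e^{-c}$, and by (4), $1-S_21\ge p_1(1-S_11)\ge c'$. Applying (17) on $[t-2,t]$ proves (i) in this case.

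In the Neumann cases, fix a small $\sigma>0$ and define
$$k_-(t)=\min_{x,i}\frac{z_{t,i}(x)}{(1-\sigma\psi(x))n_{*,i}},\qquad k_+(t)=\max_{x,i}\frac{z_{t,i}(x)}{(1+\sigma\psi(x))n_{*,i}}.$$
These functions are bounded. At almost every $t$, their derivatives are those of an extremal ratio. By (16), $|n_t-n_*|\le\sigma$ for $t\ge t(\sigma)\ge1$ and $N\ge N(\sigma)$. We claim that, after increasing $N(\sigma)$,
$$\dot k_-\ge k_-(R-1-Rk_--C\sigma),\qquad\dot k_+\le k_+(R-1-Rk_++C\sigma),\tag{18}$$
the second inequality holding when $k_+\ge\sigma$.

Consider a minimizer $(x,i)$ with $x\notin\Gamma_N$. There we have
$$Az_i\ge-2D\sigma k_-n_{*,i},\qquad\beta_N(z)\ge(1-\sigma)Rk_-,\qquad(Qz)_i\ge-z_i,$$
and $0\le n_i-z_i=n_{*,i}(1-k_-+O(\sigma))$. These give the first inequality in (18). If $x\in\Gamma_N$, then
$$\partial_tz_i\ge k_-n_{*,i}\big(D\sigma(2N-1)-N\alpha_N-1\big),$$
which suffices for $N\ge N(\sigma)$, however small $k_-$ is.

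At an interior maximizer the same computation holds with the inequalities reversed and $\sigma$ replaced by $-\sigma$. At a boundary maximizer,
$$\partial_tz_i\le-k_+n_{*,i}D\sigma(2N-1)+N\alpha_N+C,$$
which tends to $-\infty$ if $k_+\ge\sigma$. This proves (18).

If $R>1$, fix $\sigma$ with $C\sigma<(R-1)/2$. By (17) and (4), $k_-(t(\sigma))\ge c\delta$. Comparison with the logistic equation gives (i), with $c_1$ and $N_0$ independent of $\delta$. If $R=1$, then $k_+\le C'\sigma$ after a time depending only on $\sigma$. Together with (16), this gives (ii). ∎

In case (N$_<$) we set $c_1=1/2$ and $t_\delta=2$ for uniformity of notation. Put $\mathcal G=\mathcal G_{c_1}$, and define the weak norm
$$\|\zeta\|_*=\int_0^1\|S_u\zeta\|_1\,du\le\|\zeta\|_1.$$

**Proposition 9.** Exclude case (N$_=$). For large $N$, all $\rho,\rho'\in\mathcal G_\delta$ and all $t\ge2$,
$$\|\Phi_t\rho-\Phi_t\rho'\|_\infty\le C_\delta e^{-ct}\|\rho-\rho'\|_*.$$

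*Proof.* Let $\zeta_t=\Phi_t\rho-\Phi_t\rho'$. We have $\|\zeta_t\|_1\le\|S_t\zeta_0\|_1+C\int_0^t\|\zeta_s\|_1ds$. Gronwall's lemma gives $\int_0^1\|\zeta_s\|_1ds\le C\|\zeta_0\|_*$. Applying (8) from each time $s\in[0,1]$ gives $\|\zeta_t\|_\infty\le C_T\|\zeta_0\|_*$ for $2\le t\le T$. It remains to prove exponential decay in the supremum norm from some fixed time on.

The difference $n-n'$ decays at rate $1+r$. Define the linear operator $M_ty=\beta_N(y)(n'_t-z'_t)+Qy$, whose off-diagonal entries are nonnegative. By (15), $y=z-z'$ satisfies
$$\partial_ty=\big(A+M_t-\beta_N(z_t)\big)y+\beta_N(z_t)(n_t-n'_t).$$
The propagator of $A+M_t-\beta_N(z_t)$ preserves positivity. So it decays exponentially in the supremum norm as soon as there is a supersolution $e^{-ct}h_t$ with $h_t$ between two positive constants.

In cases (B) and (N$_>$), take $h_t=z_t'$. Indeed $\partial_tz'=(A+M_t)z'+\kappa b_z$, while Lemma 8 gives $z'_t\ge c_1$ and $\beta_N(z_t)\ge c$ for $t\ge t_\delta$.

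In case (N$_<$), take $h=n_*$. By (16), for large $t$ and $N$,
$$(A+M_t)n_*\le Rn'_t-n_*\le-\tfrac12(1-R)n_*.$$
Duhamel's formula completes the proof. ∎

Equation (1) has an equilibrium in $\mathcal P^\Lambda$, by Brouwer's theorem applied to a small Euler step. Every equilibrium has $z\not\equiv0$, because $\kappa b_z\not\equiv0$. Outside case (N$_=$) it therefore lies in $\mathcal G_{2c_1}$ by Lemma 8, and it is unique by Proposition 9. This is $\bar\rho^N$.

**Proposition 10.** The stationary profiles are those listed in Theorem 1. Outside case (N$_=$), $\|\bar\rho^N-\bar\rho\|_\infty$ tends to $0$, and it is $O(\varepsilon_N)$ if $b$ is smooth.

*Proof.* Let $\mathcal U(f,b)$ solve $(c_0-D\Delta)U=c_0f$ with conditions (2). Let $\mathcal U_N(f,b)=(c_0-A)^{-1}(c_0f+\kappa b)$. By the maximum principle, both maps are linear, positive and preserve constants. In particular, they are contractions in the supremum norm.

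Since $\rho+F(\rho)/c_0\in\mathcal P$ for $\rho\in\mathcal P$, the map $\rho\mapsto\mathcal U(\rho+F(\rho)/c_0,b)$ sends $C(\bar B;\mathcal P)$ to itself. It is compact by the $W^{2,p}$ estimates. Schauder's theorem gives a stationary profile.

For smooth data and $U=\mathcal U(f,b)$, consider the residual $(c_0-A)U-c_0f-\kappa b$. By Taylor's formula it is $O(N^{-2})$ off $\Gamma_N$. On $\Gamma_N^\pm$ it equals $N[D\partial_\nu U-\alpha_N^\pm(b-U)]+O(1)$. By (2), its modulus is at most
$$C\varepsilon_N\big(1+\kappa+N1_{\Gamma_N}\big).\tag{19}$$
So (7) gives $\|\mathcal U_N(f,b)-\mathcal U(f,b)\|_\infty\le C\varepsilon_N$. By approximation, this norm tends to $0$ for continuous $f$ and $b\in C^2$.

Now let $\rho$ be any stationary profile, and put $\rho'=\mathcal U_N(\rho+F_N(\rho)/c_0,b)\in\mathcal P^\Lambda$. We have $|F_N(\rho)-F(\rho)|\le C(N^{-1}+1_{\Gamma_N})$. By (7), $e_N=\|\rho'-\rho\|_\infty$ therefore tends to $0$, and it is $O(\varepsilon_N)$ for smooth $b$. Also
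$$A\rho'+\kappa b+F_N(\rho')=c_0(\rho'-\rho)+F_N(\rho')-F_N(\rho)=O(e_N).$$
So (8) gives $\|\Phi_T\rho'-\rho'\|_\infty\le C_Te_N$.

In case (N$_=$), Lemma 8(ii) now forces $\rho=\rho^{[0]}$. In case (N$_>$) with $\rho_1+\rho_3\equiv0$, the linear Neumann problem for $w$ gives $\rho=\rho^{[0]}$.

In all remaining situations, $\rho'\in\mathcal G_\delta$ for some fixed $\delta>0$. For large $T$, Proposition 9 gives
$$\|\rho'-\bar\rho^N\|_\infty\le C_Te_N+\tfrac12\|\rho'-\bar\rho^N\|_\infty.$$
Thus $\|\rho-\bar\rho^N\|_\infty\le Ce_N$. In particular, there is at most one such profile $\rho$. ∎

## 5. Selection of the surviving profile

In this section $R>1$ and $\alpha_N\to0$. Let $\mathcal N_t$ be the number of wild sites at time $t$.

**Lemma 11.** Fix $T\ge2$. There are $c_3,C>0$ such that, if $1\le n\le V/2$ and $\mathcal N_0\ge n$, then $\mathbb P(\mathcal N_T\ge(1+c_3)n)\ge e^{-Cn}$.

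*Proof.* Attach to the sites labels that follow the stirring. Realize deaths of wild insects by marks of rate $1$. Realize part of the births by arrows of rate $\lambda=\min\lambda_i$ on each directed edge, which make the head wild if the tail is wild. The remaining births only add wild sites.

Let $U$ be a set of $n$ initially wild labels, and let $U_t$ be their positions. Let $X$ count the arrows during $[0,T]$ from a label in $U$ to a label outside $U$. Let $U'$ be the set of labels that these arrows hit. By duality, (5) and (4), for $x\sim y$ and $t\ge1$,
$$\mathbb P(x\in U_t,\ y\notin U_t)\ge p_t(x,U)\,p_t(y,U^c)\ge c\,p_t(x,U).$$
Hence $\mathbb EX\ge cn$.

After its first hit, a label receives at most $2d\lambda T$ further arrows on average. So $\mathbb E|U'|\ge c'n$. Also $|U'|$ is stochastically dominated by a Poisson variable of mean $2d\lambda Tn$. By the Paley–Zygmund inequality, the event $\mathcal A=\{|U'|\ge c_3n\}$ has probability at least some $c''>0$.

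Condition on the stirring and the arrows. Consider the event that, up to time $T$, no label of $U$ meets a death or reservoir mark, and no label of $U'$ meets one after its first hit. Its conditional probability is $e^{-Z}$, where $Z$ is the integral of $1+\kappa$ along these pieces of trajectories. On this event $\mathcal N_T\ge n+|U'|$.

Since $\kappa\le N1_{\Gamma_N}$, the bound (7) for the unkilled walk gives $\int_0^Tp_t\kappa\,dt\le C$. The strong Markov property then gives $\mathbb EZ\le C(n+\mathbb E|U'|)\le C'n$. By Jensen's inequality,
$$\mathbb E[1_{\mathcal A}e^{-Z}]\ge\mathbb P(\mathcal A)\,e^{-\mathbb EZ/\mathbb P(\mathcal A)}\ge e^{-C''n}.\qquad∎$$

**Proposition 12.** There is $c_*>0$ such that, if $\alpha_N\ge e^{-c_*N^d}$, then for each $\delta>0$ there is $c>0$ with
$$\sup_{\eta\in\mathcal G_\delta}\ \sup_{t\ge t_\delta}\ \mathbb P_\eta(\eta_t\notin\mathcal G)\le e^{-cV}.$$

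*Proof.* Let $T=t_{c_1}$. By Lemma 8, $\Phi_T\mathcal G\subset\mathcal G_{2c_1}$. So (14) gives
$$\mathbb P_\eta(\eta_T\notin\mathcal G)\le e^{-c_2V}\qquad(\eta\in\mathcal G),$$
where $c_2>0$ does not depend on the sequences $\alpha_N^\pm$.

We now bound from below the probability of reaching $\mathcal G$ from an arbitrary configuration. Fix a small $\delta'>0$ and proceed in three steps.

1. Some boundary site becomes wild at rate at least $cN\alpha_N$, and stops being wild at rate at most $CN^2$. Hence $\mathbb P(\mathcal N_T\ge1)\ge c\alpha_N/N$.
2. Apply Lemma 11 along $n_0=1$, $n_{i+1}=\lceil(1+c_3)n_i\rceil$, until $n_i\ge\delta'V$. This takes $O(\log N)$ steps. It succeeds with probability at least $e^{-C\delta'V}$, with $C$ independent of $\delta'$.
3. From $\mathcal G_{\delta'}$, the process is in $\mathcal G$ at time $\lceil t_{\delta'}/T\rceil T$ with probability at least $1/2$, by Lemma 8 and (14).

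Choose $\delta'$ with $C\delta'\le c_2/4$, and put $c_*=c_2/4$. Then for some $j=O(\log N)$,
$$\inf_\eta\mathbb P_\eta(\eta_{jT}\in\mathcal G)\ge p:=cN^{-1}e^{-c_2V/2}.$$

For $\eta\in\mathcal G_\delta$ put $u(t)=\mathbb P_\eta(\eta_t\notin\mathcal G)$. On $[t_\delta,t_\delta+T]$ we have $u\le e^{-c'V}$, by Lemma 8 and (14). The Markov property gives
$$u(t+T)\le u(t)+e^{-c_2V},\qquad u(t+jT)\le(1-p)u(t)+je^{-c_2V}.$$
Thus $u(t)\le e^{-c'V}+je^{-c_2V}(1+1/p)$ for all $t\ge t_\delta$. This is exponentially small in $V$. ∎

In cases (B) and (N$_<$) the conclusion of Proposition 12 is trivial, since $\mathcal G=\mathcal P^\Lambda$.

## 6. Proofs of Theorems 1–3

**Proof of Theorem 2.** Let $Y=\eta_t-m_t$ with $t\le T$. Let $\mathbf g$ be an independent standard Gaussian vector, and let $C_0$ be the constant in Proposition 6. Then
$$\mathbb Ee^{|S_uY|_2^2/(8C_0)}=\mathbb Ee^{S_u\mathbf g\cdot Y/(2\sqrt{C_0})}\le\mathbb Ee^{|S_u\mathbf g|_2^2/4}\le e^{2\operatorname{tr}S_{2u}}\le e^{CV\gamma(u)}.$$
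So for $k\ge1$, the $L^k$ norm of $\|S_uY\|_2$ is at most $C(\sqrt{\gamma(u)}+\sqrt{k/V})$.

Put $Z_t=\|\eta_t-\Phi_t\eta\|_*$ and $X_t=\langle\eta_t-\Phi_t\eta,G\rangle$. Integrating over $u$ and using Propositions 6 and 7, we obtain, for all $\eta$ and $t\le T$,
$$\|Z_t\|_{L^k}+\|X_t\|_{L^k}\le C\big(a_N+\sqrt{k/V}\big).\tag{20}$$

Choose $T\ge2$ so that the factor in Proposition 9 is at most $1/2$ on $\mathcal G$. For $\eta\in\mathcal G_\delta$ and $t\ge t_\delta$ we have $\Phi_t\eta\in\mathcal G$. Therefore
$$\|\Phi_T\eta_t-\Phi_{t+T}\eta\|_\infty\le\tfrac12Z_t+2\cdot1_{\{\eta_t\notin\mathcal G\}}.$$
By Proposition 12, the indicator has $L^k$ norm at most $e^{-cV/k}\le C\sqrt{k/V}$. Applying (20) conditionally on $\eta_t$ gives
$$\max\big(\|Z_{t+T}\|_{L^k},\|X_{t+T}\|_{L^k}\big)\le\tfrac12\|Z_t\|_{L^k}+C\big(a_N+\sqrt{k/V}\big).$$
Starting from the time interval $[0,t_\delta+T]$, induction shows that (20) holds for all $t\ge0$, with a constant depending on $\delta$.

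Let $t\to\infty$ at fixed $N$. Then $\eta_t$ converges in law to $\mu_N$, and $\Phi_t\eta\to\bar\rho^N$. So the same moment bounds hold for $\eta-\bar\rho^N$ under $\mu_N$, and $\mu_N(\mathcal G^c)\le e^{-cV}$. Markov's inequality with $k=cVu^2$ gives both tail bounds; they are trivial when this $k$ is below $1$. Proposition 10 gives the last assertion. ∎

**Proof of Theorem 1.** The classification is Proposition 10. Outside case (N$_=$), (3) follows from Theorem 2. In case (N$_=$), Lemma 8(ii) provides a fixed $T$ such that $\Phi_T\eta$ is as close to $\rho^{[0]}$ as we wish, for all $\eta$ and large $N$. Apply (14) with initial law $\mu_N$ and use stationarity. ∎

**Proof of Theorem 3.** The proof of (3) in case (N$_>$) used only $\alpha_N\to0$ and Proposition 12. This gives the first assertion.

For the second, realize all births by potential birth marks of bounded rate per site. With probability at least $e^{-CV}$, during $[0,1]$ there is no such mark, there is no reservoir mark, and every label meets a death mark. Then $\mathcal N_1=0$. By stationarity,
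$$e^{-CV}\mu_N(\mathcal N>0)\le\mathbb P(\mathcal N_0>0,\ \mathcal N_1=0)=\mathbb P(\mathcal N_0=0,\ \mathcal N_1>0)\le\sum_x\kappa(x)\le V\alpha_N.$$
The assertion follows for $C_*$ large enough. ∎

## 7. Proof of Theorem 4

In this section the process is stationary, $\bar\eta=\eta-\bar\rho^N$, and $d\le3$. Thus $a_N\le CV^{-1/2}$.

With $T$ as in Section 6, decompose $\bar\eta_T$ as
$$(\eta_T-m_T)+(m_T-\Phi_T\eta_0)+(\Phi_T\eta_0-\bar\rho^N),$$
where $m_T$ is the conditional mean given $\eta_0$. Proposition 6 controls the first term. The second has bounded $|\cdot|_2$ norm by Proposition 7. The supremum norm of the third is at most $\frac12\|\bar\eta_0\|_*+2\cdot1_{\mathcal G^c}(\eta_0)$, which is $O(V^{-1/2})$ in $L^2(\mu_N)$. Hence
$$\mathbb E\Big(\sum_xG(x)\cdot\bar\eta(x)\Big)^2\le C|G|_2^2\qquad\text{for all }G:\Lambda\to\mathbb R^4.\tag{21}$$

For fixed $i,j$, write $\mathcal Q(H)=\sum_{x\ne y}H(x,y)\bar\eta_i(x)\bar\eta_j(y)$. Applying (21) row by row gives
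$$\mathbb E|\mathcal Q(H)|\le C\sqrt V\,|H|_2.\tag{22}$$
This bound remains true if either factor $\bar\eta$ is replaced by any bounded random field.

From now on $T$ is an arbitrary fixed horizon.

**Lemma 13 (Boltzmann–Gibbs principle).** If $|g_t(x,y)|+|\partial_tg_t(x,y)|\le C1_{x\sim y}$, then
$$V^{-1/2}\,\mathbb E\Big|\int_0^T\mathcal Q(g_t)(\eta_t)\,dt\Big|\to0.$$

*Proof.* Fix $\ell\ge1$ and put $H=(\ell-A_2)^{-1}g=\int_0^\infty e^{-\ell s}e^{sA_2}g\,ds$. By (6), $|e^{sA_2}g|\le C\gamma(s)$ and $|e^{sA_2}g|_2\le C\sqrt{V\gamma(s)}\le C(s\wedge1)^{-3/4}$. Therefore
$$|H|_2\le C\ell^{-1/4},\qquad N\|H\|_\infty\le C\ell^{-1/2},\qquad\sqrt V\|H\|_\infty\to0.\tag{23}$$
The energy $\mathcal E_2(H)=-\sum HA_2H$ is at most $\sum gH=o(V)$.

*Step 1: for fixed $\ell$, $\mathbb E|\mathcal Q(H)|=o(\sqrt V)$ uniformly in $g$.* By (22) and dominated convergence, it suffices to treat $h=e^{sA_2}g$ for fixed $s>0$. We have $|h|\le C_s/V$, and the spectral theorem gives $\mathcal E_2(h)\le C_s$.

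Partition $\Lambda$ into $O(\epsilon^{-d})$ boxes with sides at most $\epsilon N$. Let $h'$ be the average of $h$ on each product of two distinct boxes, and $0$ on the diagonal products. The Poincaré inequality on the former and the bound on $|h|$ on the latter give $|h-h'|_2^2\le C_s(\epsilon^2+\epsilon^d)$. By (21), $\mathbb E|\mathcal Q(h')|\le C_{s,\epsilon}$. Apply (22) to $h-h'$, and let $N\to\infty$ and then $\epsilon\to0$. This proves Step 1, which applies equally to $\partial_tH$.

*Step 2: Dynkin's formula.* By (12),
$$\int_0^T\mathcal Q(g_t)\,dt=\int_0^T\big[\mathcal Q(\ell H_t+\partial_tH_t)+I_1+I_2\big]dt-\big[\mathcal Q(H_t)\big]_0^T+M_T.$$
Here $M$ is a martingale, and $I_1$ and $I_2$ are the gradient term and the last line of (12), summed against $H$.

By (22) and (23), $\mathbb E|I_2|\le C\sqrt V\ell^{-1/4}$. Next,
$$\nabla\eta_i\nabla\eta_j-\nabla\bar\eta_i\nabla\bar\eta_j=\nabla\bar\rho^N_i\nabla\bar\eta_j+\nabla\bar\eta_i\nabla\bar\rho^N_j+\nabla\bar\rho_i^N\nabla\bar\rho_j^N,$$
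and $N^2\sum_e|\nabla_e\bar\rho^N|^2\le CV$ by (13). So (21) gives
$$\mathbb E|I_1|\le C(N\sqrt V+V)\|H\|_\infty\le\sqrt V\big(C\ell^{-1/2}+o(1)\big).$$

An exchange across $e=\{x,x'\}$ changes $\mathcal Q(H)$ by at most
$$\Big|\sum_{y\notin e}\big(H(x,y)-H(x',y)\big)\bar\eta_j(y)\Big|+\Big|\sum_{y\notin e}\big(H(y,x)-H(y,x')\big)\bar\eta_i(y)\Big|+C\|H\|_\infty.$$
A change of state at $x$ changes it by at most $|\sum_yH(x,y)\bar\eta_j(y)|+|\sum_yH(y,x)\bar\eta_i(y)|$. By (21),
$$\mathbb EM_T^2\le C\sup_t\big(\mathcal E_2(H)+|H|_2^2+N^2V\|H\|_\infty^2\big)\le CV/\ell+o(V).$$
Divide by $\sqrt V$, let $N\to\infty$, and then let $\ell\to\infty$. ∎

**Reduction to a martingale.** Let $J_N$ be the derivative of $F_N$ at $\bar\rho^N$. Put $G_t^N=e^{t(A+J_N^\top)}G$ and $\mathcal Y_t(H)=N^{-d/2}\sum H\cdot\bar\eta_t$. Since $G$ is smooth with compact support, $AG$ is bounded. So $G_t^N$ and $\partial_tG^N_t$ are uniformly bounded on $[0,T]$.

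The difference $L\bar\eta-(A+J_N)\bar\eta$ is a sum of products $\bar\eta_i(x)\bar\eta_j(y)$ with $x\sim y$. Dynkin's formula and Lemma 13 therefore give
$$\mathcal Y_T(G)=\mathcal Y_0(G_T^N)+M_T^N+o_{L^1}(1),\tag{24}$$
where $M^N$ is the martingale part of $t\mapsto\mathcal Y_t(G^N_{T-t})$. Its jumps are $O(N^{-d/2})$.

Apply Proposition 9 to $\bar\rho^N+s\bar\eta$ and $\bar\rho^N$, and let $s\downarrow0$. For $T\ge2$ this gives $\|e^{T(A+J_N)}\bar\eta\|_\infty\le Ce^{-cT}\|\bar\eta\|_*$. Thus, with constants independent of $T$,
$$\mathbb E|\mathcal Y_0(G^N_T)|\le Ce^{-cT}.\tag{25}$$

**The test function.** The function $G_t$ is smooth on $[0,T]\times\bar B$, because the parabolic compatibility conditions hold to all orders. By Taylor's formula and Proposition 10, the residual $(A+J_N^\top-\partial_t)G_t$ is bounded by (19). It is also bounded by $C(1+N1_{\Gamma_N})$, so its $\|\cdot\|_1$ norm is bounded.

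Put $E_t=G_t^N-G_t$. Duhamel's formula, (7) and Gronwall's lemma give $\|E_t\|_\infty\le C\varepsilon_N$. Testing the equation for $E_t$ against $E_t$ then gives $\int_0^T\langle E_t,-AE_t\rangle dt\le C\varepsilon_N$.

The integrand of the predictable bracket of $M^N$ is a nonnegative quadratic form in the test function $H$. It is at most $C(\langle H,-AH\rangle+\|H\|_2^2)$, uniformly in $\eta$. So in the bracket we may replace $G^N_t$ by $G_t$ at a cost $o(1)$.

**The bracket.** With $H=G_{T-t}$, the integrand is
$$N^{-d}\sum_{i,j}\Big\{DN^2\sum_{e=\{x,y\}}\eta_i(x)\eta_j(y)\big(\nabla_e(H_i-H_j)\big)^2+\sum_x\Big[\eta_i\big(q_{ij}(\beta_N(\eta))+\kappa b_j\big)(H_i-H_j)^2\Big](x)\Big\}.$$
Substitute $\eta=\bar\rho^N+\bar\eta$. In the stirring and reaction terms, the parts linear in $\bar\eta$ vanish in the limit by (21). The quadratic parts vanish after time integration, by Lemma 13. The reservoir term is zero on a Dirichlet face and is $O(\alpha_N^\pm)$ on a Neumann face.

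On a Robin face we need $\int_0^T\langle Ng_t,\bar\eta_{t,i}\rangle dt\to0$, where $g_t$ and $\partial_tg_t$ are bounded and supported on $\Gamma_N$. Put $h_t=(1-A)^{-1}(Ng_t)$. By (7), $h_t$ and $\partial_th_t$ are bounded, and $\langle h_t,-Ah_t\rangle\le\langle h_t,Ng_t\rangle\le C$. Since $Ah_t=h_t-Ng_t$, Dynkin's formula for $\langle h_t,\bar\eta_{t,i}\rangle$ expresses the integral through three kinds of terms:

- linear averages of $\bar\eta$ with bounded coefficients, which vanish by (21);
- a time-integrated quadratic average, which vanishes by Lemma 13;
- a martingale of variance $O(1/V)$.

Since $\bar\rho^N\to\bar\rho$ uniformly, the bracket of $M^N$ at each time $t\le T$ converges in probability to $\int_0^t\Sigma(G_{T-s})\,ds$.

**Conclusion.** A martingale whose jumps tend to zero uniformly, and whose bracket converges in probability to a continuous deterministic function, converges to the corresponding Gaussian martingale [EK, Theorem 7.1.4]. So $M_T^N$ converges to a centred Gaussian of variance $\int_0^T\Sigma(G_t)\,dt$. By (21), (24) and (25), these variances are bounded in $T$. Letting $T\to\infty$ in (24) and (25) proves Theorem 4. ∎
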